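\documentclass[11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\begin{frontmatter}
\title{Minimum residual discretization of the Monge--Amp\`ere equation:
global convergence to the Alexandrov solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least-squares method of Dean and Glowinski for the planar
Monge--Amp\`ere equation on uniform grids of a square. The Hessian is an
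independent unknown, so that the problem splits into a linear relation with
non-trivial kernel and a pointwise constraint. We show that the discrete
functional has a unique minimizer, and that alternating minimization finds it
from every initial guess. The minimizer solves the standard seven- or nine-point
difference scheme, which is not monotone. We prove that this scheme is stable in
the maximum norm, and deduce uniform convergence to the Alexandrov solution for
every non-negative integrable right-hand side and all admissible Dirichlet data
in $H^1$. The rate is algebraic for Lipschitz boundary data and right-hand sides
of bounded variation. No regularization and no smoothness of the solution are
needed.
\end{abstract}
\end{frontmatter}

\section{Introduction and model problem}

In this paper, we prove the convergence of two long-established methods for the
Monge--Amp\`ere equation in the plane, the least-squares method of Dean and
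Glowinski and the standard central difference scheme. On uniform grids of a
square, they belong to one family of minimum residual discretizations.

Solutions of the Monge--Amp\`ere equation can be singular even for constant
data, and have to be understood in the Alexandrov or viscosity sense.
Convergence to such solutions is known for the geometric method of Oliker and
Prussner \cite{OP} and, mostly through the framework of Barles and Souganidis
\cite{BS}, for monotone wide-stencil schemes \cite{Ob,BCM,FJ,NNZ}. Gallistl and
Tran \cite{GT} obtain it for finite elements, after replacing the equation with
a uniformly elliptic one. Direct Galerkin methods such as \cite{BGNS} are
analyzed near a smooth solution. Surveys can be found in \cite{FGN,NSZ}.

The two methods considered here are simpler. Dean and Glowinski
\cite{DG04,DG06} minimize the distance between the Hessian and the positive
definite matrix fields with the prescribed determinant. The problem is not
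convex, and it is usually solved by alternating between the two unknowns
\cite{CGS}. Benamou, Froese and Oberman \cite{BFO} replace the second derivatives
with central differences on nine points. Neither method is monotone. Still, both
produce plausible approximations for problems without an $H^2$ solution, for
instance, for $\det D^2u=1$ with constant boundary values on a square. This
raises two questions. Does the iteration converge from an arbitrary initial
guess? Do the discrete solutions converge to the Alexandrov solution?

To our knowledge both questions have been open, and the closest results are the
following. Awanou \cite{Aw} studies standard differences for regularized data on
a subdomain. Peruso and Sorella \cite{PS} prove that the alternating iteration
converges at the continuous level, provided the solution is smooth and the
initial guess is close to it. A discrete counterpart of this theory is given by
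Peruso \cite{Pe}. Basti and Camilli \cite{BC} propose a convergence criterion for
non-monotone schemes and verify it for problems in one space dimension.

We answer both questions in the affirmative on the square. The setting resembles
the one that Garc\'\i a Vera, Heuer and Praetorius \cite{GHP} introduced for
semilinear problems. There, independent unknowns make the equation linear, the
kernel of the linear problem is represented by a solution operator, and the
nonlinear relations are Lipschitz constraints imposed by least squares. The
argument is closed with an Aubin--Nitsche estimate for the primal variable. In
our case, the independent unknown is the Hessian, as in \cite{DG04}. The kernel
is the graph of a strict contraction, and the nonlinear relation is the graph of
a function with Lipschitz constant one. These two facts exclude spurious
stationary points. An Aubin--Nitsche estimate is not available, since the
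linearized equation may degenerate. Its role is taken by a summation identity
for the discrete determinant on concentric squares (Lemma~\ref{lem_ring}). This
identity bounds the primal variable in the maximum norm by the defect in the
nonlinear relation, uniformly in the mesh size and without any ellipticity.

Some of our tools are known. The contraction argument is that of the Cordes
theory, based on the Miranda--Talenti inequality, cf.~\cite{SS,GT}, and
difference versions of this inequality on rectangles are classical \cite{Sa}.
The continuous limit of our identity is an instance of the very weak form of the
Hessian determinant \cite{Iw}. The descent argument is that of Polyak \cite{Po}.

We consider the following model problem. Let $\Omega=(0,1)^2$, let
$f\in L_1(\Omega)$ be non-negative, and let $g\in C(\partial\Omega)$ be convex and
of class $H^1$ on each side. Find a convex function $u\in C(\overline\Omega)$ with
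\begin{equation}\label{pde}
 \det D^2u=f\quad\text{in }\Omega,\qquad u=g\quad\text{on }\partial\Omega.
\end{equation}
The equation is meant in the sense of Alexandrov: for every Borel set
$E\subset\Omega$, the set of subgradients $\partial u(E)$ has area $\int_Ef$.
Convexity of $g$ on the sides is necessary for solvability. Our results are
restricted to this domain and to uniform grids, the usual setting of the
experiments in \cite{DG06,BFO}.

The paper is organized as follows. Section~\ref{sec_min} presents the minimum
residual formulation and the required properties of $u$
(Theorem~\ref{thm_ex}). In Section~\ref{sec_disc}, we represent the kernel of the
discrete linear problem (Proposition~\ref{prop_ker}), and prove unique solvability
(Theorem~\ref{thm_min}) and a C\'ea-type estimate (Theorem~\ref{thm_Cea}).
Section~\ref{sec_app} establishes convergence to the Alexandrov solution
(Theorem~\ref{thm_conv}). In Section~\ref{sec_num}, we show that the iteration
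converges globally (Theorem~\ref{thm_it}).

We write $A\lesssim B$ if $A\le cB$ with an absolute constant $c$. Only in
Corollaries~\ref{cor_smooth} and~\ref{cor_rate} may $c$ depend on $u$.

\section{Minimum residual formulation}\label{sec_min}

Here we split \eqref{pde} into a linear and a pointwise part, and collect the
facts on Alexandrov solutions that are needed later. We begin with some notation.

Symmetric $2\times2$ matrices carry the Frobenius product, and $A\ge0$ means
that $A$ is positive semidefinite. We identify $A$ with the pair $(t,D)$, where
$t:=\tr A/\sqrt2$ and $D:=A-\frac12(\tr A)I$. Then
\begin{equation}\label{coord}
 |A|^2=t^2+|D|^2,\qquad 2\det A=t^2-|D|^2.
\end{equation}
For $a\ge0$, the set $\cB(a):=\{A\ge0;\ \det A=a\}$ is therefore a graph,
\begin{equation}\label{graph}
 \cB(a)=\{(t,D);\ t=\rho_a(D)\},\qquad \rho_a(D):=(|D|^2+2a)^{1/2},
\end{equation}
and $\rho_a$ has Lipschitz constant one. For $A,A'\ge0$ we have
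\begin{equation}\label{mixed}
\begin{gathered}
 \det(A-A')=\bigl(\sqrt{\det A}-\sqrt{\det A'}\bigr)^2-G(A,A'),\\
 G(A,A'):=\cof A:A'-2\sqrt{\det A\,\det A'}\ge0.
\end{gathered}
\end{equation}
The sign of $G$ follows from the arithmetic-geometric mean inequality for the
eigenvalues of $(\cof A)A'$. It also shows that $\sqrt{\det}$ is superadditive,
hence concave and monotone, on the positive semidefinite matrices.

With the independent unknown $P$, the equation in \eqref{pde} consists of the
linear relation $D^2u-P=0$ and the constraint $P(x)\in\cB(f(x))$. The formulation
of \cite{DG04} is to minimize
\begin{equation}\label{min}
 J(v,P):=\tfrac12\|D^2v-P\|_{L_2(\Omega)}^2
\end{equation}
over $v\in H^2(\Omega)$ with $v=g$ on $\partial\Omega$, and over square-integrable
fields $P$ that satisfy the constraint.

For $x\in\overline\Omega$, set $d_i(x):=\min\{x_i,1-x_i\}$, and let
$\phi:=\min\{d_1,d_2\}$ be the distance to $\partial\Omega$, extended by zero
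outside $\Omega$. The following result combines standard facts with a gradient
bound adapted to the square. We prove it in \ref{sec_pf}.

\begin{theorem}\label{thm_ex}
Let $g\in C(\partial\Omega)$ be convex on each side. Then \eqref{pde} has a
unique solution. Two solutions with the same $f$ differ by at most the maximum
difference of their boundary values. If $g$ has Lipschitz constant $L$ on each
side and $M:=L+\|f\|_{L_1(\Omega)}^{1/2}$, then
\begin{equation}\label{grad}
 |\partial_iu|\le2M\bigl(1+(d_j/d_i)^{1/2}\bigr)
 \quad\text{a.e. in }\Omega,\qquad\{i,j\}=\{1,2\}.
\end{equation}
In particular, $|u(x)-u(y)|\lesssim M|x-y|^{1/2}$ for $x,y\in\overline\Omega$.
\end{theorem}

\begin{remark}\label{rem_kink}
A small value of $J$ does not single out the Alexandrov solution. Let $f=1$, and
let $r$ be the distance to the center of $\Omega$. For $0<\eps<1/4$, let
$\chi_\eps(r)$ increase linearly from $0$ to $1$ on $[1/4,1/4+\eps]$ and be
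constant elsewhere. Define the radial convex function $v_\eps$ by
$v_\eps'=(r^2+\chi_\eps)^{1/2}$ and $v_\eps(1/2)=0$. Its boundary values do not
depend on $\eps$. Its Hessian has eigenvalues $v_\eps''$ and $v_\eps'/r$, with
product $1+\chi_\eps'/(2r)$. Replacing the second eigenvalue with $1/v_\eps''$
gives an admissible field $P_\eps$. This changes the Hessian by a bounded amount,
and only on an annulus of width $\eps$. Hence $J(v_\eps,P_\eps)\lesssim\eps$. But
the uniform limit of $v_\eps$ has Monge--Amp\`ere mass on the circle $r=1/4$.
A convergence proof must therefore use the structure of the discretization.
\end{remark}

\section{Discretization}\label{sec_disc}

Let $N\ge2$ and $h:=1/N$, and divide $\Omega$ into $N^2$ square cells. A grid
function is a real function on their vertices, the nodes. We denote by $\cN_h$
the set of interior nodes, and by $U_h(g)$ the set of grid functions that equal
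$g$ at the boundary nodes. We use the norm
$\|P\|_h^2:=h^2\sum_{z\in\cN_h}|P(z)|^2$, its inner product $(\cdot,\cdot)_h$, and
the maximum norm $\|\cdot\|_{\infty,h}$ over all nodes.

Let $v_{00},v_{10},v_{01},v_{11}$ be the values of $v$ at the vertices of a cell
$c$, the first index being the horizontal one. We write
\[
 p_k:=v_{1k}-v_{0k},\qquad q_k:=v_{k1}-v_{k0},\qquad m_c:=p_1-p_0=q_1-q_0.
\]
Fix $\theta\in[0,1]$. For $z\in\cN_h$, the north-east and south-west cells of $z$
receive the weight $\beta_{z,c}:=\theta/2$, and the other two adjacent cells the
weight $\beta_{z,c}:=(1-\theta)/2$. The discrete Hessian is the symmetric matrix
with entries
\[
 (H_hv)_{ii}(z):=\frac{v(z+he_i)-2v(z)+v(z-he_i)}{h^2},\qquad
 (H_hv)_{12}(z):=\frac1{h^2}\sum_c\beta_{z,c}\,m_c.
\]
The choice $\theta=1/2$ gives the nine-point formula of \cite{BFO}. The choices
$\theta=0$ and $\theta=1$ give the mass-lumped piecewise linear mixed method of
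\cite{DG06} on the two uniform triangulations with parallel diagonals.

Given an approximation $f_h:\cN_h\to[0,\infty)$ of $f$, let $\cB_h$ be the set of
matrix fields $P$ on $\cN_h$ with $P(z)\in\cB(f_h(z))$ for all $z$. The
discretization of \eqref{min} is
\begin{equation}\label{min_disc}
 (u_h,P_h)\in\argmin_{(v,P)\in U_h(g)\times\cB_h}J_h(v,P),\qquad
 J_h(v,P):=\tfrac12\|H_hv-P\|_h^2.
\end{equation}

Its analysis rests on one identity. For an integer $0\le j\le N/2$, let
$Q_j:=[jh,1-jh]^2$, and let $E_j(v)$ be the sum of the squared differences of $v$
along the grid edges in $\partial Q_j$. For $j\ge1$, let $C_j(v)$ be the sum of
the four squared differences between the values of $v$ at corresponding corners
of $Q_j$ and $Q_{j-1}$. We also need the variance
\[
 V_z(v):=\sum_c\beta_{z,c}\,m_c^2-\Bigl(\sum_c\beta_{z,c}\,m_c\Bigr)^2\ge0.
\]

\begin{lemma}\label{lem_ring}
Every grid function $v$ satisfies, for $1\le j\le N/2$,
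\begin{equation}\label{ring}
 2h^4\sum_{z\in\cN_h\cap Q_j}\det H_hv(z)=E_j(v)-E_{j-1}(v)+C_j(v)+Y_j(v)
\end{equation}
where
\[
 Y_j(v):=2\sum_{z\in\cN_h\cap Q_j}V_z(v)+\sum_c\gamma_c\,m_c^2\ge0.
\]
The last sum is over the four corner cells of $Q_{j-1}$, and
$\gamma_c\in\{\theta,1-\theta\}$.
\end{lemma}

\begin{proof}
Each of the two second differences at $z$ is a difference of two first
differences. Expanding their product, we write $h^4\det H_hv(z)-V_z(v)$ as a sum
of four terms, one for each adjacent cell. Depending on whether $z$ is the vertex
$00$, $10$, $01$ or $11$ of the cell, this term is
\[
 p_0q_0-\tfrac\theta2m_c^2,\qquad -p_0q_1-\tfrac{1-\theta}2m_c^2,\qquad
 -p_1q_0-\tfrac{1-\theta}2m_c^2,\qquad p_1q_1-\tfrac\theta2m_c^2.
\]
We sum over the nodes in $Q_j$ and collect the terms by cells.

A cell in $Q_j$ contributes $(p_1-p_0)(q_1-q_0)-m_c^2=0$. A cell below $Q_j$
with vertices $01$ and $11$ in $Q_j$ contributes
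\[
 p_1m_c-\tfrac12m_c^2=\tfrac12(p_1^2-p_0^2).
\]
The lower left corner cell of $Q_{j-1}$ has only the vertex $11$ in $Q_j$. With
$s:=v_{11}-v_{00}$ we have $p_1=s-q_0$, $q_1=s-p_0$ and $m_c=s-p_0-q_0$. Hence
this cell contributes
\[
 p_1q_1-\tfrac\theta2m_c^2=\tfrac12(s^2-p_0^2-q_0^2)+\tfrac{1-\theta}2m_c^2.
\]
The other sides and corners follow by symmetry, possibly with $\theta$ and
$1-\theta$ exchanged. Every edge of $\partial Q_j$ and of $\partial Q_{j-1}$
occurs exactly once, and \eqref{ring} follows.
\end{proof}

A node $z$ belongs to $Q_j$ if and only if $j\le\phi(z)/h$. Summation of
\eqref{ring} therefore gives, for $0\le k\le N/2$,
\begin{equation}\label{pyr}
 2h^3\sum_{z\in\cN_h}\min\{\phi(z),kh\}\det H_hv(z)
 =E_k(v)-E_0(v)+\sum_{j=1}^k\bigl(C_j(v)+Y_j(v)\bigr).
\end{equation}

Next, we represent the kernel of the linear operator $(v,P)\mapsto H_hv-P$ for
homogeneous boundary values. The trace of $H_h$ is the five-point Laplacian
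$\Delta_h$. For a function $t$ on $\cN_h$, let $\cE t\in U_h(0)$ solve
$\Delta_h\cE t=\sqrt2\,t$, and define the linear operator $S$ by
$H_h\cE t=(t,St)$.

\begin{prop}\label{prop_ker}
We have $H_hU_h(0)=\{(t,St);\ t:\cN_h\to\mathbb R\}$, and the norm $\kappa_h$ of
$S$ with respect to $\|\cdot\|_h$ satisfies $\kappa_h<1$.
\end{prop}

\begin{proof}
The representation holds since $\Delta_h$ is invertible on $U_h(0)$. Let
$v=\cE t$. Relations \eqref{coord} and \eqref{ring} with $j=1$ show that
\begin{equation}\label{MT}
 \|t\|_h^2-\|St\|_h^2=2h^2\sum_{z\in\cN_h}\det H_hv(z)
 =h^{-2}\bigl(E_1(v)+C_1(v)+Y_1(v)\bigr)\ge0.
\end{equation}
Suppose that equality holds. Then $v$ vanishes on $\partial Q_0$ and
$\partial Q_1$, so that $m_c=0$ for every cell touching $\partial\Omega$.
Moreover, $V_z(v)=0$ for all $z$. Thus $m_c$ is constant along the diagonal
chains of cells in at least one of the two directions. Every chain reaches the
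boundary, whence $m_c=0$ for all cells. The boundary values then give $v=0$. The
assertion follows since the dimension is finite.
\end{proof}

The minimum residual problem and the difference scheme are equivalent.

\begin{theorem}\label{thm_min}
For arbitrary boundary values and any $f_h\ge0$, problem \eqref{min_disc} has a
unique solution. It satisfies $P_h=H_hu_h$, and $u_h$ is the only grid function with
\begin{equation}\label{fd}
 u_h\in U_h(g),\qquad H_hu_h\ge0,\qquad\det H_hu_h=f_h\quad\text{on }\cN_h.
\end{equation}
Furthermore,
\begin{equation}\label{res}
 (1-\kappa_h)\|H_h(v-u_h)\|_h\le2\|H_hv-P\|_h
 \qquad\forall v\in U_h(g),\ P\in\cB_h.
\end{equation}
\end{theorem}

\begin{proof}
Let $v_g\in U_h(g)$ be the discrete harmonic function, so that $H_hv_g=(0,D_g)$.
Every $v\in U_h(g)$ has the form $v_g+\cE t$, and then $H_hv=(t,St+D_g)$. By
\eqref{graph}, $v$ solves \eqref{fd} if and only if
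\begin{equation}\label{fix}
 t=2^{-1/2}\bigl(t^2+|St+D_g|^2+2f_h\bigr)^{1/2}\quad\text{on }\cN_h.
\end{equation}
The right-hand side is Lipschitz continuous in $t$ with respect to $\|\cdot\|_h$,
with constant $((1+\kappa_h^2)/2)^{1/2}<1$. Therefore \eqref{fd} has exactly one
solution. It follows that $\min J_h=0$, with the unique minimizer $(u_h,H_hu_h)$.

To prove \eqref{res}, write $H_h(v-u_h)=(t,St)$ and $P-P_h=(\tau,D)$. By
\eqref{graph}, we have $|\tau|\le|D|$ at every node. Since
$H_hv-P=(t-\tau,St-D)$,
\[
 \|t\|_h\le\|t-\tau\|_h+\|D-St\|_h+\|St\|_h
 \le\sqrt2\,\|H_hv-P\|_h+\kappa_h\|t\|_h.
\]
It remains to use $\|H_h(v-u_h)\|_h\le\sqrt2\,\|t\|_h$.
\end{proof}

We now turn to stability. Let $\partial_\tau$ be the tangential derivative, and
set $|v|_{\Gamma,h}^2:=E_0(v)/h$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{bdry}
 |v|_{\Gamma,h}\le\|\partial_\tau v\|_{L_2(\partial\Omega)}
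 \qquad\text{for }v\in H^1(\partial\Omega).
\end{equation}

\begin{theorem}\label{thm_Cea}
Every grid function $w$ with $H_hw\ge0$ satisfies
\[
 \|u_h-w\|_{\infty,h}\le\max_{a\in\{0,1\}^2}|g(a)-w(a)|+|g-w|_{\Gamma,h}
 +\bigl\|\sqrt\phi\,\bigl(\sqrt{f_h}-\sqrt{\det H_hw}\bigr)\bigr\|_h.
\]
\end{theorem}

\begin{proof}
Put $e:=u_h-w$ and $r:=\sqrt{f_h}-\sqrt{\det H_hw}$. By \eqref{fd} and
\eqref{mixed}, we have $\det H_he\le r^2$. Thus \eqref{pyr} yields
\[
 E_k(e)+\sum_{j=1}^kC_j(e)\le h\bigl(|e|_{\Gamma,h}^2+2\|\sqrt\phi\,r\|_h^2\bigr),
 \qquad0\le k\le N/2.
\]
Every node $z$ lies on some $\partial Q_k$. It can be reached from a corner $a$
of $\Omega$ by $k$ diagonal steps, followed by at most $N/2-k$ steps along
$\partial Q_k$. The squared increment of $e$ in each of these steps occurs on
the left-hand side above. Consequently,
\[
 |e(z)-e(a)|^2\le\frac N2\Bigl(E_k(e)+\sum_{j=1}^kC_j(e)\Bigr)
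 \le\tfrac12|e|_{\Gamma,h}^2+\|\sqrt\phi\,r\|_h^2.\qedhere
\]
\end{proof}

For classical solutions, convergence is now a matter of consistency.

\begin{cor}\label{cor_smooth}
Let $u\in C^2(\overline\Omega)$, let $f_h=f$ on $\cN_h$, and set
$\eps_h:=\max_{\cN_h}|H_hu-D^2u|$. Then $\|u-u_h\|_{\infty,h}\lesssim\eps_h^{1/2}$.
If $f>0$ on $\overline\Omega$, then $\|u-u_h\|_{\infty,h}\lesssim\eps_h$. For
$u\in C^{3,1}(\overline\Omega)$, these bounds are $O(h)$ and $O(h^2)$, respectively.
\end{cor}

\begin{proof}
Take $w:=u+\eps_h|x|^2/2$ in Theorem~\ref{thm_Cea}. The boundary terms are
$O(\eps_h)$. Since $D^2u\le H_hw\le D^2u+2\eps_hI$, we have
$0\le\det H_hw-f\lesssim\eps_h$. The difference of the square roots is therefore
$O(\eps_h^{1/2})$, and it is $O(\eps_h)$ if $f$ is positive. Finally, the stencils
are centrally symmetric and exact for quadratics, so that $\eps_h\lesssim h^2$
for $u\in C^{3,1}(\overline\Omega)$.
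\end{proof}

\section{The approximation property}\label{sec_app}

For a non-smooth convex function, the discrete Hessian need not be positive
semidefinite. To apply Theorem~\ref{thm_Cea}, we therefore approximate $u$ by
smooth convex functions. These serve only as a tool in the proof.

We use two standard properties of the Monge--Amp\`ere measure. First, it is
weakly continuous under locally uniform convergence of convex functions
\cite[Chap.~1]{Gu}. Second, its absolutely continuous part has the density
$\det D^2_{\rm ac}u$, where $D^2_{\rm ac}u$ is the density of the absolutely
continuous part of the positive semidefinite measure $D^2u$, see
\cite[Sec.~4]{Mc}. In particular, $\det D^2_{\rm ac}u=f$ almost everywhere.

We also need the limit of \eqref{pyr} for $w\in C^3(\overline\Omega)$. Take $N$
even and $k=N/2$, and divide by $h$. Since $V_z(w)=O(h^6)$ and $m_c=O(h^2)$, the
terms $Y_j$ contribute $O(h^2)$. Letting $h\to0$ gives
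\begin{equation}\label{pyr_cont}
 2\int_\Omega\phi\det D^2w
 =\int_0^1\Bigl(\bigl|\tfrac{d}{ds}w(s,s)\bigr|^2
 +\bigl|\tfrac{d}{ds}w(s,1-s)\bigr|^2\Bigr)ds
 -\int_{\partial\Omega}|\partial_\tau w|^2.
\end{equation}

The regularity of the right-hand side is measured by
\[
 \omega(s)^2:=s^{-2}\iint_{\{x,y\in\Omega;\ |x-y|\le s\}}
 \bigl|\sqrt{f(x)}-\sqrt{f(y)}\bigr|^2\,dx\,dy.
\]
By the continuity of translations in $L_2$, we have $\omega(s)\to0$ as $s\to0$.
Note also that $\omega(s/2)\le2\omega(s)$.

\begin{lemma}\label{lem_app}
Let $g$ be Lipschitz continuous, let $M$ be as in Theorem~\ref{thm_ex}, and let
$0<\delta\le1/8$. There are a convex function $w\in C^\infty(\overline\Omega)$ and
a function $b$ with $0\le b\le\sqrt{\det D^2w}$ such that
\begin{gather}
 \|u-w\|_{L_\infty(\Omega)}\lesssim M\delta^{1/2},\qquad
 \|\partial_\tau(g-w)\|_{L_2(\partial\Omega)}^2\lesssim M^2\delta^{1/2},\label{app1}\\
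 \|D^3w\|_{L_\infty(\Omega)}\lesssim M\delta^{-5/2},\qquad
 \int_\Omega\phi\,\Delta w\lesssim M,\label{app2}\\
 \int_\Omega\phi\,(\det D^2w-b^2)+\|b-\sqrt f\|_{L_2(\Omega)}^2
 \lesssim M^2\delta^{1/2}+\omega(4\delta)^2.\label{app3}
\end{gather}
\end{lemma}

\begin{proof}
Set $\lambda:=1-4\delta$ and $Tx:=\lambda x+(2\delta,2\delta)$. For
$x\in\overline\Omega$ and $|y|\le\delta$, the point $x':=T(x-y)$ lies in $\Omega$
and satisfies
\begin{equation}\label{shift}
 |x'-x|\le4\delta,\qquad
 \tfrac12\bigl(d_i(x)+\delta\bigr)\le d_i(x')\le3\bigl(d_i(x)+\delta\bigr).
\end{equation}
Let $\eta_r$ be the standard mollifier supported in the disc of radius
$r\le\delta$, and define
\[
 \cK_r\psi(x):=\int\psi(T(x-y))\,\eta_r(y)\,dy,\qquad
 w_r:=\cK_ru,\qquad w:=w_\delta,\qquad b:=\lambda^2\cK_\delta\sqrt f.
\]
The functions $w_r$ are smooth and convex near $\overline\Omega$. Since
$D^2w\ge\lambda^2\cK_\delta D^2_{\rm ac}u$, the monotonicity and concavity of
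$\sqrt{\det}$ give $\sqrt{\det D^2w}\ge b$.

Theorem~\ref{thm_ex} and \eqref{shift} imply that, on $\overline\Omega$,
\begin{equation}\label{wr}
 |u-w_r|\lesssim M\delta^{1/2},\qquad
 |\partial_iw_r|\lesssim M\Bigl(1+\Bigl(\frac{d_j+\delta}{d_i+\delta}\Bigr)^{1/2}\Bigr),
 \quad\{i,j\}=\{1,2\}.
\end{equation}
Hence the restrictions of $w_r$ to the sides and to the diagonals of $\Omega$ have
Lipschitz constants $\lesssim M$. Any two convex functions $a_1,a_2$ on $[0,1]$
with such Lipschitz constants satisfy
\begin{equation}\label{1d}
 \int_0^1(a_1'-a_2')^2+\Bigl|\int_0^1\bigl((a_1')^2-(a_2')^2\bigr)\Bigr|
 \lesssim M\|a_1-a_2\|_{L_\infty(0,1)}.
\end{equation}
This follows by integration by parts, because the supremum and the total
variation of $a_1'\pm a_2'$ are $\lesssim M$. We have thus proved \eqref{app1}.

At the points $x'$ in \eqref{shift}, we have $|\nabla u|\lesssim M\delta^{-1/2}$.
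Placing two derivatives on the mollifier gives the first bound in \eqref{app2}.
The second one follows from $\phi\le d_i$, $\partial_{ii}w\ge0$, and
\[
 \int_0^1d_1\,\partial_{11}w\,dx_1=w(0,x_2)-2w(\tfrac12,x_2)+w(1,x_2)\lesssim M,
\]
together with the same bound in the other direction.

It remains to show \eqref{app3}. By \eqref{pyr_cont}, \eqref{wr} and \eqref{1d},
\[
 \Bigl|\int_\Omega\phi\,(\det D^2w-\det D^2w_r)\Bigr|\lesssim M^2\delta^{1/2}.
\]
As $r\to0$, the functions $w_r$ converge to $u\circ T$ uniformly near
$\overline\Omega$. Therefore $\int_\Omega\phi\det D^2w_r$ tends to
$\lambda^4\int_\Omega\phi\,(f\circ T)$. Since $\phi$ is Lipschitz continuous in the
plane, we have for all $|y|\le\delta$
\[
 \lambda^4\int_\Omega\phi(x)f(T(x-y))\,dx
 =\lambda^2\int_\Omega\phi(T^{-1}x'+y)f(x')\,dx'
 =\int_\Omega\phi f+O(M^2\delta).
\]
We use this relation once with $y=0$ and once averaged with $\eta_\delta$, and obtain
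\begin{equation}\label{mass}
 \int_\Omega\phi\,\bigl(\det D^2w-\lambda^4\cK_\delta f\bigr)\lesssim M^2\delta^{1/2}.
\end{equation}
Finally, let
\[
 \sigma(x):=\int\bigl|\sqrt{f(T(x-y))}-\sqrt{f(x)}\bigr|^2\eta_\delta(y)\,dy.
\]
Then $\int_\Omega\sigma\lesssim\omega(4\delta)^2$ by \eqref{shift}. A variance is
bounded by the second moment about any point, so that
$\lambda^4\cK_\delta f-b^2\le\sigma$. Jensen's inequality gives
$|b-\sqrt f|\le\sqrt\sigma+8\delta\sqrt f$. These bounds and \eqref{mass} yield
\eqref{app3}.
\end{proof}

We can now prove convergence to the Alexandrov solution. For $z\in\cN_h$, let
$K_z\subset\Omega$ be the square with center $z$ and side length $h$, and define
\[
 \osc_h^2:=\sum_{z\in\cN_h}\int_{K_z}\bigl(\sqrt{f(x)}-\sqrt{f_h(z)}\bigr)^2dx.
\]
Since $(\sqrt a-\sqrt{a'})^2\le|a-a'|$, we have $\osc_h\to0$ if $f_h(z)$ is the
mean of $f$ on $K_z$. For $f\in C(\overline\Omega)$, the same is true of nodal values.

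\begin{theorem}\label{thm_conv}
Let $f$ and $g$ be as in \eqref{pde}, let $\theta\in[0,1]$, and assume that
$\osc_h\to0$. Then
\[
 \|u-u_h\|_{\infty,h}\to0\quad\text{as }h\to0.
\]
If $g$ is Lipschitz continuous, then, for every $h$,
\begin{equation}\label{rate}
 \|u-u_h\|_{\infty,h}\lesssim Mh^{1/12}+\omega(h^{1/3})+\osc_h.
\end{equation}
\end{theorem}

\begin{proof}
We start with \eqref{rate}. Let $w$ and $b$ be given by Lemma~\ref{lem_app} with
$\delta:=h^{1/3}/8$. By Taylor's theorem and \eqref{app2}, there is
$\eps\lesssim Mh\delta^{-5/2}\lesssim Mh^{1/6}$ such that
\[
 |H_hw(z)-D^2w(x)|\le\eps\qquad\forall z\in\cN_h,\ x\in K_z.
\]
The function $w_h:=w+\eps|x|^2$ thus satisfies
\[
 0\le D^2w(x)\le H_hw_h(z)\le D^2w(x)+3\eps I,\qquad x\in K_z.
\]
With $W_z:=\sqrt{\det H_hw_h(z)}$, it follows that $W_z\ge b\ge0$ on $K_z$ and
\[
 (W_z-b)^2\le W_z^2-b^2\le(\det D^2w-b^2)+3\eps\Delta w+9\eps^2\quad\text{on }K_z.
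\]
The right-hand side is non-negative on all of $\Omega$, and $\phi(z)\le2\phi(x)$
for $x\in K_z$. Using \eqref{app2} and \eqref{app3}, we conclude that
\begin{align*}
 \bigl\|\sqrt\phi\,\bigl(\sqrt{f_h}-\sqrt{\det H_hw_h}\bigr)\bigr\|_h^2
 &\lesssim\sum_{z\in\cN_h}\int_{K_z}\phi\,(W_z-b)^2
 +\|b-\sqrt f\|_{L_2(\Omega)}^2+\osc_h^2\\
 &\lesssim M^2h^{1/6}+\omega(h^{1/3})^2+\osc_h^2.
\end{align*}
By \eqref{app1} and \eqref{bdry},
\[
 \|u-w_h\|_{\infty,h}+|g-w_h|_{\Gamma,h}\lesssim M\delta^{1/4}+\eps\lesssim Mh^{1/12}.
\]
Theorem~\ref{thm_Cea} with $w_h$ and the triangle inequality prove \eqref{rate}.

For general $g$, let $g^k$ be the piecewise linear interpolant on $k$ equal
intervals per side. It is Lipschitz continuous and convex on each side, it
agrees with $g$ at the corners, and $g^k\to g$ in $H^1(\partial\Omega)$. Let $u^k$
and $u_h^k$ solve \eqref{pde} and \eqref{fd} with boundary data $g^k$.
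Theorem~\ref{thm_ex}, Theorem~\ref{thm_Cea} with $w=u_h^k$, and \eqref{bdry} give
\[
 \|u-u_h\|_{\infty,h}\le\|g-g^k\|_{L_\infty(\partial\Omega)}
 +\|u^k-u_h^k\|_{\infty,h}+\|\partial_\tau(g-g^k)\|_{L_2(\partial\Omega)}.
\]
We first let $h\to0$, using \eqref{rate} for the middle term, and then $k\to\infty$.
\end{proof}

\begin{remark}
If $f$ has bounded variation and $f_h$ consists of mean values, then
$\omega(s)=O(s^{1/2})$ and $\osc_h=O(h^{1/2})$. For Lipschitz continuous $g$, the
error is then $O(h^{1/12})$. This includes the test problem $f=1$, $g=0$, and
degenerate problems with $f=0$. We do not claim that the exponent is sharp.

If $g$ is only continuous and convex on each side, one may use the boundary
values $g^k$ with $k\to\infty$ and $kh^{1/12}\to0$. The Lipschitz constant of $g^k$
is at most $2k\|g\|_{L_\infty(\partial\Omega)}$, so that uniform convergence
follows from \eqref{rate} and Theorem~\ref{thm_ex}.
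\end{remark}

\section{Numerics}\label{sec_num}

Computations with both methods are reported in \cite{DG06,CGS,BFO}, and we add
none. This section deals with the convergence of the solvers.

\subsection{Nonlinear systems}

The fixed-point iteration for \eqref{fix} is the Poisson iteration of \cite{BFO},
\[
 u^{n+1}\in U_h(g):\qquad\Delta_hu^{n+1}=\bigl(|H_hu^n|^2+2f_h\bigr)^{1/2}.
\]
By the proof of Theorem~\ref{thm_min}, it converges linearly to $u_h$ from every
initial guess.

The alternating algorithm of \cite{CGS} starts from $u^0\in U_h(g)$ and uses a
relaxation parameter $\alpha\in(0,2)$. For $n\ge0$, it determines
\begin{equation}\label{alg}
\begin{gathered}
 P^n\in\argmin_{P\in\cB_h}J_h(u^n,P),\qquad
 \widetilde u^n:=\argmin_{v\in U_h(g)}J_h(v,P^n),\\
 u^{n+1}:=u^n+\alpha(\widetilde u^n-u^n).
\end{gathered}
\end{equation}
The first step is a nodewise projection. It need not be unique, and any choice is
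allowed. The second step is a linear problem of biharmonic type. We denote the
residual by $R^n:=H_hu^n-P^n$. For a matrix $P=(t,D)\ge0$, we set $k(P):=|D|/t\le1$
if $P\ne0$, and $k(0):=1$. Let $k_n:=\max_{z\in\cN_h}k(P^n(z))$.

\begin{theorem}\label{thm_it}
For every $h$, arbitrary boundary values, any $f_h\ge0$ and any $u^0\in U_h(g)$,
the iterates \eqref{alg} satisfy
\begin{equation}\label{contr}
 \|R^{n+1}\|_h\le q_n\|R^n\|_h,\qquad
 q_n^2:=1-\tfrac14\alpha(2-\alpha)(1-k_n\kappa_h)^2.
\end{equation}
In particular, with $q^2:=1-\frac14\alpha(2-\alpha)(1-\kappa_h)^2<1$,
\[
 \|H_h(u^n-u_h)\|_h\le\frac2{1-\kappa_h}\,q^n\,\|R^0\|_h,
\]
where $q^n$ is the $n$-th power of $q$. The algorithm has no fixed point other
than $u_h$.
\end{theorem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $H_hU_h(0)$. Then
$H_h(\widetilde u^n-u^n)=-\Pi R^n$, and the minimality of $P^{n+1}$ gives
\begin{equation}\label{desc}
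 \|R^{n+1}\|_h^2\le\|H_hu^{n+1}-P^n\|_h^2
 =\|R^n\|_h^2-\alpha(2-\alpha)\|\Pi R^n\|_h^2.
\end{equation}
We need a lower bound for $\|\Pi R^n\|_h$. Write $R^n=(r,Z)$ and $P^n=(t,D)$, and
fix a node $z$. For $s>0$, let $P_s\in\cB(f_h(z))$ be the matrix with trace-free
part $D+sZ$. By \eqref{graph}, the first components of $P_s$ and $P^n$ differ by
at most $sk_n|Z|+o(s)$. Since $P^n$ is a nearest point to $H_hu^n$,
\[
 s|Z|^2-sk_n|r|\,|Z|-o(s)\le R^n:(P_s-P^n)\le\tfrac12|P_s-P^n|^2=O(s^2).
\]
Letting $s\to0$, we find that $|Z|\le k_n|r|$ at every node. In particular,
$\|R^n\|_h\le\sqrt2\,\|r\|_h$.

By Proposition~\ref{prop_ker}, the field $(r,Sr)$ belongs to $H_hU_h(0)$, and its
norm is at most $\sqrt2\,\|r\|_h$. Therefore
\[
 \sqrt2\,\|r\|_h\|\Pi R^n\|_h\ge\bigl(R^n,(r,Sr)\bigr)_h
 =\|r\|_h^2+(Z,Sr)_h\ge(1-k_n\kappa_h)\|r\|_h^2.
\]
Hence $\|\Pi R^n\|_h\ge\frac12(1-k_n\kappa_h)\|R^n\|_h$, and \eqref{desc} gives
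\eqref{contr}. The remaining assertions follow from $k_n\le1$ and \eqref{res}.
\end{proof}

\subsection{Dependence on the mesh size}

The global factor $q$ depends on $h$. For regular problems, the asymptotic
factor does not.

\begin{cor}\label{cor_rate}
Let $u\in C^{2,1}(\overline\Omega)$, let $f>0$ on $\overline\Omega$, and let $f_h=f$
on $\cN_h$. There are $h_0>0$ and $q_*<1$, depending only on $u$ and $\alpha$, such
that $\limsup_{n\to\infty}q_n\le q_*$ for all $h\le h_0$ and every initial guess.
\end{cor}

\begin{proof}
Let $A:=H_hu$. We have $|A-D^2u|\lesssim h$ on $\cN_h$. For small $h$, the matrices
$A(z)$ are thus uniformly bounded and uniformly positive definite. We apply
\eqref{MT} to $u-u_h\in U_h(0)$ and use \eqref{mixed}. This gives
\[
 \sum_{z\in\cN_h}G(A,P_h)\le\sum_{z\in\cN_h}\bigl(\sqrt{\det A}-\sqrt f\bigr)^2
 \lesssim N^2h^2=1.
\]
All terms on the left are non-negative. Hence $\tr P_h\lesssim\cof A:P_h\lesssim1$
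at every node, and $k(P_h)^2=1-4f/(\tr P_h)^2$ stays below one, uniformly in $z$
and $h$. Since $P^n\to P_h$ by Theorem~\ref{thm_it}, the assertion follows from
the definition of $q_n$.
\end{proof}

\section*{Conclusions}

On uniform grids of a square, the least-squares method of Dean and Glowinski
coincides with a standard difference scheme. Its solution is unique, and both
alternating minimization and the Poisson iteration find it from any initial
guess. Although the scheme is not monotone, it is stable in the maximum norm and
converges to the Alexandrov solution. The proofs use the representation of the
linear part as the graph of a contraction and a summation identity for the
discrete determinant.

This identity is tied to the grid and to two space dimensions. Unstructured
meshes, curved domains and singular measures as right-hand sides are not covered.
Neither is the global convergence of the alternating iteration at the continuous
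level, where Remark~\ref{rem_kink} shows that a vanishing residual is not sufficient.

\appendix
\section{Proof of Theorem~\ref{thm_ex}}\label{sec_pf}

First let $g$ have Lipschitz constant $L$ on each side. For $y\in[0,1]$, let
$s\in[-L,L]$ be a subgradient of $g(0,\cdot)$ at $y$, and set
\[
 \ell_y(x):=g(0,y)+s(x_2-y)-2Lx_1.
\]
Then $\ell_y(x)\le g(0,x_2)-2Lx_1\le g(x)$ on $\partial\Omega$, and $\ell_y=g$ at
$(0,y)$. The same construction applies to the other sides. Hence the supremum of
all affine minorants of $g$ equals $g$ on $\partial\Omega$. By uniform
approximation with piecewise linear interpolants, this remains true for
continuous $g$ that is convex on each side. The supremum is convex and lower
semicontinuous. As a finite convex function on a polygon, it is also upper
semicontinuous \cite[Theorem~10.2]{Ro}.

By \cite{Ha}, the Dirichlet problem on a bounded convex domain has a unique
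Alexandrov solution in $C(\overline\Omega)$ whenever the right-hand side is a finite
measure and the boundary data have a continuous convex extension. This proves the
first assertion. The second is the comparison principle \cite[Chap.~1]{Gu}.

For \eqref{grad} we use Alexandrov's argument. Let $u$ be differentiable at
$x\in\Omega$, and put $\ell:=\ell_{x_2}$, $a:=\max\{\ell(x)-u(x),0\}$ and
$\mu:=\|f\|_{L_1(\Omega)}$. Suppose that $p\cdot(y-x)<a$ for all
$y\in\overline\Omega$. Since $u-\ell\ge0$ on $\partial\Omega$, the function
$y\mapsto(u-\ell)(y)-p\cdot(y-x)$ then attains its minimum in $\Omega$. Thus
$p\in\partial(u-\ell)(\Omega)$, which is a set of area $\mu$. For $a>0$, these
vectors $p$ fill the open quadrilateral with vertices $-ae_i/x_i$ and
$ae_i/(1-x_i)$, $i=1,2$. Comparing areas, we obtain
\[
 a^2\le2\mu\,x_1(1-x_1)\,x_2(1-x_2)\le2\mu\,x_1d_2(x).
\]
By convexity,\[
 \partial_1u(x)\ge\frac{u(x)-g(0,x_2)}{x_1}\ge-2L-\frac a{x_1}
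 \ge-2L-\Bigl(\frac{2\mu\,d_2(x)}{d_1(x)}\Bigr)^{1/2}.
\]
The other three sides give the remaining bounds in \eqref{grad}. Integrating
$|\partial_iu|\lesssim Md_i^{-1/2}$ along coordinate lines yields the H\"older
estimate.\qed

\begin{thebibliography}{99}

\bibitem{Aw} G.~Awanou, On standard finite difference discretizations of the
elliptic Monge--Amp\`ere equation, J. Sci. Comput. 69 (2016) 892--904.

\bibitem{BS} G.~Barles, P.~E. Souganidis, Convergence of approximation schemes for
fully nonlinear second order equations, Asymptotic Anal. 4 (1991) 271--283.

\bibitem{BC} A.~Basti, F.~Camilli, Convergence of nonmonotone schemes to viscosity
solutions via local comparison, arXiv:2611.29522 (2026).

\bibitem{BCM} J.-D. Benamou, F.~Collino, J.-M. Mirebeau, Monotone and consistent
discretization of the Monge--Amp\`ere operator, Math. Comp. 85 (2016) 2743--2775.

\bibitem{BFO} J.-D. Benamou, B.~D. Froese, A.~M. Oberman, Two numerical methods for
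the elliptic Monge--Amp\`ere equation, ESAIM Math. Model. Numer. Anal. 44 (2010)
737--758.

\bibitem{BGNS} S.~C. Brenner, T.~Gudi, M.~Neilan, L.-Y. Sung, $C^0$ penalty methods
for the fully nonlinear Monge--Amp\`ere equation, Math. Comp. 80 (2011) 1979--1995.

\bibitem{CGS} A.~Caboussat, R.~Glowinski, D.~C. Sorensen, A least-squares method
for the numerical solution of the Dirichlet problem for the elliptic
Monge--Amp\`ere equation in dimension two, ESAIM Control Optim. Calc. Var. 19
(2013) 780--810.

\bibitem{DG04} E.~J. Dean, R.~Glowinski, Numerical solution of the two-dimensional
elliptic Monge--Amp\`ere equation with Dirichlet boundary conditions: a
least-squares approach, C. R. Math. Acad. Sci. Paris 339 (2004) 887--892.

\bibitem{DG06} E.~J. Dean, R.~Glowinski, Numerical methods for fully nonlinear
elliptic equations of the Monge--Amp\`ere type, Comput. Methods Appl. Mech. Engrg.
195 (2006) 1344--1386.

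\bibitem{FGN} X.~Feng, R.~Glowinski, M.~Neilan, Recent developments in numerical
methods for fully nonlinear second order partial differential equations, SIAM Rev.
55 (2013) 205--267.

\bibitem{FJ} X.~Feng, M.~Jensen, Convergent semi-Lagrangian methods for the
Monge--Amp\`ere equation on unstructured grids, SIAM J. Numer. Anal. 55 (2017)
691--712.

\bibitem{GT} D.~Gallistl, N.~T. Tran, Convergence of a regularized finite element
discretization of the two-dimensional Monge--Amp\`ere equation, Math. Comp. 92
(2023) 1467--1490.

\bibitem{GHP} C.~Garc\'\i a Vera, N.~Heuer, D.~Praetorius, Minimum residual
discretization of a semilinear elliptic problem, arXiv:2603.29863 (2026).

\bibitem{Gu} C.~E. Guti\'errez, The Monge--Amp\`ere Equation, Birkh\"auser, Boston, 2001.

\bibitem{Ha} D.~Hartenstine, The Dirichlet problem for the Monge--Amp\`ere equation
in convex (but not strictly convex) domains, Electron. J. Differential Equations
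2006, No.~138.

\bibitem{Iw} T.~Iwaniec, On the concept of the weak Jacobian and Hessian, in:
Papers on Analysis, Rep. Univ. Jyv\"askyl\"a Dep. Math. Stat. 83 (2001) 181--205.

\bibitem{Mc} R.~J. McCann, A convexity principle for interacting gases, Adv. Math.
128 (1997) 153--179.

\bibitem{NSZ} M.~Neilan, A.~J. Salgado, W.~Zhang, Numerical analysis of strongly
nonlinear PDEs, Acta Numer. 26 (2017) 137--303.

\bibitem{NNZ} R.~H. Nochetto, D.~Ntogkas, W.~Zhang, Two-scale method for the
Monge--Amp\`ere equation: convergence to the viscosity solution, Math. Comp. 88
(2019) 637--664.

\bibitem{Ob} A.~M. Oberman, Wide stencil finite difference schemes for the elliptic
Monge--Amp\`ere equation and functions of the eigenvalues of the Hessian, Discrete
Contin. Dyn. Syst. Ser. B 10 (2008) 221--238.

\bibitem{OP} V.~I. Oliker, L.~D. Prussner, On the numerical solution of the equation
$z_{xx}z_{yy}-z_{xy}^2=f$ and its discretizations, I, Numer. Math. 54 (1988) 271--293.

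\bibitem{Pe} A.~Peruso, Fully discrete least-squares splitting scheme for the
Monge--Amp\`ere equation: finite element analysis and convergence,
arXiv:2607.15024 (2026).

\bibitem{PS} A.~Peruso, M.~Sorella, Convergence of a least-squares splitting method
for the Monge--Amp\`ere equation, arXiv:2602.02118 (2026).

\bibitem{Po} B.~T. Polyak, Gradient methods for the minimisation of functionals,
USSR Comput. Math. Math. Phys. 3 (1963) 864--878.

\bibitem{Ro} R.~T. Rockafellar, Convex Analysis, Princeton University Press, 1970.

\bibitem{Sa} A.~A. Samarskii, The Theory of Difference Schemes, Marcel Dekker,
New York, 2001.

\bibitem{SS} I.~Smears, E.~S\"uli, Discontinuous Galerkin finite element
approximation of Hamilton--Jacobi--Bellman equations with Cordes coefficients,
SIAM J. Numer. Anal. 52 (2014) 993--1016.

\end{thebibliography}
\end{document}
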